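\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Forks and tight paths in $2$-edge-coloured\\ $3$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of Stein's theorem that the vertices of any red-blue edge-coloured complete $3$-uniform hypergraph can be split between a red and a blue tight path. The induction passes through a configuration that is symmetric in the two colours, and it consists of two independent steps, each of which inspects two edges.
\end{abstract}

\section{Introduction}

A monochromatic partitioning problem asks for a few disjoint monochromatic pieces that cover all vertices of an edge-coloured graph or hypergraph. The model result is due to Gerencs\'er and Gy\'arf\'as~\cite{GG67}: however the edges of $K_n$ are coloured red and blue, one red path and one blue path suffice. Bessy and Thomass\'e~\cite{BT10} proved the version for (possibly degenerate) cycles, known as Lehel's conjecture. Many other variants are surveyed in~\cite{Gy16}.

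We work in the complete $3$-uniform hypergraph $\mathcal K^{(3)}_n$. A {\it tight path} in $\mathcal K^{(3)}_n$ is a possibly empty sequence of distinct vertices, and its edges are the sets of three consecutive vertices. It is {\it red} if all its edges are red, and {\it blue} if all its edges are blue. In particular, a tight path with at most two vertices is both red and blue.

Gy\'arf\'as and S\'ark\"ozy~\cite{GS13} asked whether the result of~\cite{GG67} carries over to tight paths in $\mathcal K^{(3)}_n$. Bustamante, H\`an and Stein~\cite{BHS19} showed that it does if $o(n)$ vertices may be left out, and Stein~\cite{St23} then gave the complete answer.

\begin{theorem}[Stein~\cite{St23}]\label{main}
Let $n\in\mathbb N$, and let the edges of $\mathcal K^{(3)}_n$ be coloured red and blue. Then the vertex set has a partition into a red tight path and a blue tight path. If $n\ge 6$, we can require each of the two paths to be empty or to contain an edge.
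\end{theorem}

The corresponding statement for tight cycles is false (see~\cite{LP23}), although Pfenninger~\cite{Pf24} proved that it holds up to $o(n)$ vertices in every uniformity. Stein conjectured that Theorem~\ref{main} holds exactly in every uniformity. We do not address this conjecture.

Our purpose is to simplify the proof of Theorem~\ref{main}. The argument in~\cite{St23}, the only earlier proof we know of, tries to add a vertex to a longest tight path with at most one colour change. It establishes four claims about colours of edges, and then combines all four in a case distinction on a fifth edge. Five different rearrangements of the path have to be checked.

We observe that after two edges have been inspected, the original path can be forgotten. Either the new vertex has been inserted, or we have a {\it fork}: a red and a blue tight path that end in the same two vertices, in the same order. Although one colour was preferred in order to reach the fork, the fork itself is symmetric in the colours. We may therefore prefer a colour a second time, and then one more edge settles the matter.

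The use of paths with one colour change goes back to~\cite{GG67}. Proposition~\ref{spanning} below and the first use of symmetry are taken from~\cite{St23}, and the three rearrangements that result from our proof are among the five used there. Our contribution is the fork and its symmetry (Lemma~\ref{fork}). This removes the other two rearrangements, together with Stein's fourth claim and her final case distinction, and it separates what remains into two independent steps.

Section~\ref{sec} contains the whole proof, which relies on no earlier result.

\section{A red and a blue tight path in $\mathcal K^{(3)}_n$}\label{sec}

Fix a red-blue colouring of the edges of $\mathcal K^{(3)}_n$. From now on, all paths are tight. Capital letters denote paths, juxtaposition denotes concatenation, and $|P|$ is the number of vertices of $P$.

\subsection{Bicoloured paths}

As in~\cite{St23}, we will find both paths of Theorem~\ref{main} inside a single path.

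\begin{definition}[Bicoloured path]
A path is {\em bicoloured} if the colour changes at most once along its sequence of edges.
\end{definition}

Up to reversal, a bicoloured path with at least two vertices thus has the form
\begin{equation}\label{form}
RxyS,\qquad\text{where $Rxy$ is red and $xyS$ is blue,}
\end{equation}
and where $R$ and $S$ may be empty.

\begin{proposition}[Stein~\cite{St23}]\label{spanning}
Some bicoloured path contains all vertices of $\mathcal K^{(3)}_n$.
\end{proposition}

This implies Theorem~\ref{main}. Indeed, if the spanning path is monochromatic, we pair it with the empty path. Otherwise it has the form~\eqref{form} with $R$ and $S$ non-empty, and we cut it after its first $\max\{3,|R|\}$ vertices. The first piece lies in $Rxy$, so it is red, and it contains an edge. The second piece lies in $xyS$, so it is blue, and it has $\min\{n-3,|S|+2\}$ vertices, which is at least $3$ if $n\ge 6$.

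We build bicoloured paths by a single rule:
\begin{equation}\label{glue}
\begin{gathered}
\text{if a red and a blue path share just one vertex, which is an end of both,}\\
\text{then joining them at this vertex gives a bicoloured path.}
\end{gathered}
\end{equation}
To see this, write the red path as $Xv$ and the blue path as $vY$. The only edge of $XvY$ that can belong to neither of them is the one with middle vertex $v$. It comes after the edges of $Xv$ and before those of $vY$, so its colour is irrelevant.

\subsection{Forks}

\begin{definition}[Fork]
A {\em fork} consists of a red path $Ayw$ and a blue path $Byw$, where $A$ and $B$ are non-empty and vertex-disjoint.
\end{definition}

\begin{lemma}\label{fork}
For every fork there is a bicoloured path with the same vertex set.
\end{lemma}

\begin{proof}
Write $A=aA'$ and $B=bB'$. Exchanging the colours, and $A$ with $B$, if necessary, we may assume that $wab$ is red. If $ywa$ is blue, apply~\eqref{glue} to the red path $aA'$ and the blue path $Bywa$. If $ywa$ is red, apply~\eqref{glue} to the red path $A'ywab$ and the blue path $bB'$.
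\end{proof}

We can now add the vertices one at a time.

\begin{proof}[Proof of Proposition~\ref{spanning}]
We use induction on $n$, the case $n\le 2$ being trivial. Choose a vertex $w$, and cover the other vertices by a path $RxyS$ as in~\eqref{form}. Exchanging the colours and reversing the path if necessary, we may assume that $xyw$ is red. So $Rxyw$ is red, and we are done if $S$ is empty.

Otherwise, let $z$ be the first vertex of $S$. If $ywz$ is red, apply~\eqref{glue} to the red path $Rxywz$ and the blue path $S$. If $ywz$ is blue, then $wyS$ is a blue path. Its reverse forms a spanning fork with $Rxyw$, and we apply Lemma~\ref{fork}.
\end{proof}

\end{document}
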